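\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}{Claim}
\renewcommand{\theClaim}{\Alph{Claim}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Cn}{\mathcal{C}^n}
\newcommand{\En}{\mathcal{E}^n}
\newcommand{\Sn}{\mathcal{S}^n}

\begin{document}

\title[Self-maps of torus configuration spaces]
{Self-maps of torus configuration spaces:\\
a short proof of Feler's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Cn(\T)$ be the manifold of $n$ point subsets of a complex torus
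$\T=\C/\Lambda$. Y.~Feler proved that for $n>4$ a holomorphic self-map
of $\Cn(\T)$ is orbit-like or tame, according to whether the induced
endomorphism of the fundamental group has abelian image or not. We give
a short proof, valid for all $n\ge3$, which needs no classification of
homomorphisms of braid groups. Up to translations, the map restricts to
a self-map of the complement of a hypersurface of degree $2n$ in
$\CP^{n-1}$. We show that this restriction extends to $\CP^{n-1}$;
a degree count then makes it constant or linear.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The subject of this paper is the classification of holomorphic
self-maps of the configuration spaces of a torus.

\subsection{Tame and orbit-like maps}
For a Riemann surface $X$, let $\Cn(X)$ be the complex manifold of all
$n$ point subsets $Q\subset X$. The group $\Aut X$ acts on it
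diagonally. A holomorphic self-map $F$ of $\Cn(X)$ is {\em tame} if
$F(Q)=T(Q)Q$ for some holomorphic $T\colon\Cn(X)\to\Aut X$, and
{\em orbit-like} if its image lies in a single orbit of $\Aut X$.

For $n>4$, the self-maps of $\Cn(\C)$ and $\Cn(\CP^1)$ were described by
V.~Lin \cite{Lin}, and those of $\Cn(\C^*)$ by V.~Zinde (see the
references in \cite{Feler}). The case of a torus $\T=\C/\Lambda$ is due
to Y.~Feler. For $n>4$, the following statement is his main theorem
\cite[Theorem 1.1]{Feler}; for $n=3,4$ he treated automorphisms.

\begin{Theorem}\label{Thm: main}
Let $n\ge3$ and let $F\colon\Cn(\T)\to\Cn(\T)$ be holomorphic. Then $F$
is tame or orbit-like. It is tame exactly when the group
$F_*(\pi_1(\Cn(\T)))$ is non-abelian. All automorphisms of $\Cn(\T)$
are tame.
\end{Theorem}

\noindent Feler's proof first lifts $F$ to the ordered configuration
space. This step uses Zariski's presentation of the torus braid group,
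the Gorin--Lin theorem, and theorems of Lin and N.~Ivanov classifying
homomorphisms from braid groups to symmetric groups. The proof then
determines all holomorphic maps from the ordered space to
$\T\setminus\{0\}$ and studies a simplicial complex formed by them.
Later work on neighbouring problems also starts by classifying group
homomorphisms: see L.~Chen and N.~Salter \cite{CS}, whose results
include the {\em ordered} configuration spaces of tori, and R.~De~Pool,
P.~Huxford, D.~Minahan and J.~Schillewaert \cite{DHMS} for $X=\C$.

We use none of these tools. In particular, Feler's second, purely
algebraic theorem, on endomorphisms of the torus braid group, is neither
needed nor reproved here. Instead we work with the
{\em reduced configuration space} $M_0\subset\Cn(\T)$, which consists of
the configurations whose points add up to $0$.

\begin{Theorem}\label{Thm: reduced}
Let $n\ge3$. Every non-constant holomorphic map $G\colon M_0\to M_0$
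has the form $G(Q)=AQ$ with a fixed $A\in\Aut\T$.
\end{Theorem}

\subsection{Plan of the proof of Theorem \ref{Thm: main}}
Allowing points to collide, one compactifies $M_0$ to a projective space
$P\cong\CP^{n-1}$ by adding a hypersurface $D$ of degree $2n$. This
picture goes back to O.~Zariski \cite{Zariski}; G.~Dethloff and
M.~Zaidenberg \cite{DZ} used it in questions of hyperbolicity.

The main step, carried out in Section \ref{Sec: extension}, is to extend
$G$ holomorphically to the whole of $P$. P.~Kiernan's version of the big
Picard theorem (see \cite[Chapter 6]{Kob}) gives extensions of this kind
across normal crossings, but the singularities of $D$ are worse. We
shrink the configurations in a disc to its centre. The images, lifted to
$\C^n$, converge, and all the limits have the same finite stabilizer.
Rotating two regular polygons, we see that this stabilizer contains the
whole local monodromy, and the extension follows. The two rotation
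braids involved are a standard tool in the study of maps between
configuration spaces (see \cite{Lin,DHMS}).

In Section \ref{Sec: reduced} we compare $\deg D$ with the degree of the
Jacobian of the extended map. This is the usual count for totally
invariant hypersurfaces, as in J.~E.~Forn{\ae}ss and N.~Sibony
\cite{FS}. It shows that $G$ is linear, and projective duality gives
Theorem \ref{Thm: reduced}.

In Section \ref{Sec: main} we return to $\Cn(\T)$. The two devices used
for this, finiteness of $H_1(M_0,\mathbb Z)$ and constancy of differences
of points along entire curves, appear in Feler's treatment of abelian
maps \cite[Section 4]{Feler}.

The classical facts on which we rely are stated as Claims
\ref{Cl: Picard}--\ref{Cl: projective}.

\subsection{Notation and definitions}
Throughout, $n\ge3$, $\D$ is the unit disc, $\D^*=\D\setminus\{0\}$,
and $\mathbf S(n)$ is the symmetric group. Every automorphism of $\T$
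is affine, $z\mapsto\mathfrak m z+t$, where $\mathfrak m$ belongs to the
finite group $\{\mathfrak m\in\C\,|\ \mathfrak m\Lambda=\Lambda\}$.

\begin{Definition}
The symmetric power $\Sn(X)=X^n/\mathbf S(n)$ of a Riemann surface $X$
is a complex manifold, in which $\Cn(X)$ is the complement of a
hypersurface, the {\em discriminant}. Let $s\colon\Sn(\T)\to\T$ be the
sum of the points, and set
$$
P=s^{-1}(0)\,,\qquad M_0=P\cap\Cn(\T)\,,\qquad D=P\setminus M_0\,.
$$
For $z$ in $\T$ or in $\C$, we write $Q+z$ for the translate of
$Q\in\Sn(\T)$ by $z$.
\end{Definition}

\begin{Definition}
Let $\Gamma$ be the group of all transformations of $\C^n$ of the form
\begin{equation}\label{eq: Gamma}
(z_1,\dots,z_n)\mapsto
(z_{\sigma(1)}+\lambda_1,\dots,z_{\sigma(n)}+\lambda_n)\,,
\qquad \sigma\in\mathbf S(n)\,,\ \lambda_i\in\Lambda\,,
\end{equation}
and let $\Pi\colon\C^n\to\C^n/\Gamma=\Sn(\T)$ be the quotient map. Its
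restriction to
$$
Z=\{z\in\C^n\,|\ z_i-z_j\notin\Lambda\ \ \forall\,i\ne j\}
$$
is a Galois covering $Z\to\Cn(\T)$ with group $\Gamma$.
\end{Definition}

\section{Extension across the discriminant}\label{Sec: extension}

\noindent In this section we show that holomorphic self-maps of $M_0$
extend to $P$.

\subsection{Three classical facts}

\begin{Claim}[see {\cite[Chapter 6]{Kob}}]\label{Cl: Picard}
A holomorphic map $\varphi\colon\D^*\to\T\setminus\{0\}$ extends to a
holomorphic map $\D\to\T$.
\end{Claim}

\begin{proof}[Explanation]
Write $\varphi(t^2)=2\psi(t)$ with a holomorphic $\psi\colon\D^*\to\T$.
Then $\psi$ omits the $2$-torsion points, so its composition with the
Weierstrass function $\wp$ omits four values. By the big Picard theorem,
$\wp\circ\psi$ has a limit in $\CP^1$ at $0$. The cluster set of $\psi$
at $0$ is therefore finite; being connected, it is a point.
\end{proof}

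\begin{Claim}[Montel, Hurwitz]\label{Cl: Hurwitz}
Let $u_1,u_2,\dots$ be holomorphic functions on a connected complex
manifold that omit all values in $\Lambda$ and converge pointwise to a
finite function $u$. Then either $u\equiv0$ or $u$ has no zeros.
\end{Claim}

\begin{proof}[Explanation]
Schottky's theorem, applied on the complex lines through the centre of a
coordinate ball, shows that the sequence is locally bounded. So it
converges locally uniformly, and Hurwitz's theorem applies.
\end{proof}

\begin{Claim}[see {\cite[Sections 1 and 2]{BGG}}]\label{Cl: braids}
The Artin braid group $B_n=\pi_1(\Cn(\D))$ is generated by the mutually
conjugate half twists $\sigma_1,\dots,\sigma_{n-1}$. The rotation of a
regular $n$-gon through the angle $2\pi/n$ represents the conjugacy class
of $\delta=\sigma_{n-1}\cdots\sigma_1$. The rotation of a regular
$(n-1)$-gon, together with its centre, through the angle $2\pi/(n-1)$
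represents the conjugacy class of $\sigma_1\delta$.
\end{Claim}

\noindent Thus a normal subgroup of $B_n$ that contains both rotations
contains $\sigma_1$, and is the whole of $B_n$. We need nothing else
about braids.

\subsection{Holomorphic mappings $\D^*\to M_0$}

\begin{Lemma}\label{Lm: limit}
Let $\varphi\colon\D^*\to M_0$ be holomorphic, and let
$\psi\colon\{\re\zeta<0\}\to Z$ be a lifting of
$\zeta\mapsto\varphi(e^\zeta)$. Then $\psi(\zeta)$ tends to a point of
$\C^n$ as $\re\zeta\to-\infty$, uniformly in the imaginary part
of $\zeta$.
\end{Lemma}

\begin{proof}
For $N=n!$ we can write $\varphi(t^N)=\{\varphi_1(t),\dots,\varphi_n(t)\}$
with single-valued holomorphic maps $\varphi_i\colon\D^*\to\T$, whose sum
is $0$. By Claim \ref{Cl: Picard}, the differences $\varphi_i-\varphi_j$
extend to $\D$. Hence so does $n\varphi_i=\sum_j(\varphi_i-\varphi_j)$,
and this extension lifts to a holomorphic function $u_i\colon\D\to\C$.
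The map $\varphi_i-u_i/n\colon\D^*\to\T$ takes $n$-torsion values, so it
is constant. Therefore $\varphi(t^N)=\Pi(h(t))$ for a holomorphic map
$h\colon\D\to\C^n$. Now $\psi(\zeta)=\gamma h(e^{\zeta/N})$ for some
$\gamma\in\Gamma$, and this tends to $\gamma h(0)$.
\end{proof}

\subsection{Holomorphic mappings $\Cn(\D)\to M_0$}

\begin{Proposition}\label{Prp: local extension}
Every holomorphic map $G\colon\Cn(\D)\to M_0$ extends to a holomorphic
map $\Sn(\D)\to P$.
\end{Proposition}

\begin{proof}
Let $Y$ be the universal covering of $\Cn(\D)$, with deck group $B_n$.
Lift $G$ to $g=(g_1,\dots,g_n)\colon Y\to Z$. Then $g(by)=\rho(b)g(y)$
for a homomorphism $\rho\colon B_n\to\Gamma$.

The maps $Q\mapsto e^\zeta Q$, $\re\zeta\le0$, lift to a continuous
family of holomorphic self-maps $y\mapsto y_\zeta$ of $Y$ with $y_0=y$.
By uniqueness of liftings, $(by)_\zeta=b(y_\zeta)$ and
$(y_\eta)_\zeta=y_{\eta+\zeta}$. If $y$ lies over $Q$, then Lemma
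\ref{Lm: limit} for $\varphi(t)=G(tQ)$ shows that the limit
$$
c(y)=\lim_{\re\zeta\to-\infty}g(y_\zeta)\in\C^n
$$
exists. It satisfies
\begin{equation}\label{eq: c}
c(by)=\rho(b)c(y)\,,\qquad c(y_\eta)=c(y)\,.
\end{equation}

\smallskip
\noindent{\em Step 1. The stabilizer $W\subset\Gamma$ of $c(y)$ does not
depend on $y$.}
Let $i\ne j$ and $\lambda\in\Lambda$. The holomorphic functions
$$
y\mapsto g_i(y_{-k})-g_j(y_{-k})-\lambda\,,\qquad k=1,2,\dots\,,
$$
omit $\Lambda$ and converge pointwise to $c_i-c_j-\lambda$. By Claim
\ref{Cl: Hurwitz}, the equation $c_i(y)-c_j(y)=\lambda$ holds either for
all $y$ or for none; for $i=j$ this is trivially so. The transformation
\eqref{eq: Gamma} fixes $c(y)$ if and only if
$c_i(y)-c_{\sigma(i)}(y)=\lambda_i$ for all $i$, and this condition is
thus independent of $y$.

\smallskip
\noindent{\em Step 2. $\rho(B_n)\subseteq W$.}
By \eqref{eq: c}, the stabilizer of $c(by)$ is $\rho(b)W\rho(b)^{-1}$,
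and by Step~1 it equals $W$. So $\rho^{-1}(W)$ is normal in $B_n$.
Suppose that $y$ lies over a configuration invariant under the rotation
about $0$ through an angle $\theta$. Then $y_{\theta\sqrt{-1}}=by$, where
$b\in B_n$ is in the conjugacy class represented by this rotation. By
\eqref{eq: c},
$$
\rho(b)c(y)=c(y_{\theta\sqrt{-1}})=c(y)\,,
$$
that is, $b\in\rho^{-1}(W)$. This applies to both rotations of Claim
\ref{Cl: braids}, whence $\rho^{-1}(W)=B_n$.

\smallskip
\noindent{\em Step 3. Extension.}
Fix a value $a$ of $c$, and divide $\{1,\dots,n\}$ into blocks according
to the class of $a_i$ modulo $\Lambda$. In the coordinates $z_i-a_i$, the
group $W$ consists of all permutations of coordinates that preserve each
block. The elementary symmetric functions of the blocks identify
$\C^n/W$ with $\C^n$, and $\Pi$ induces a holomorphic map
$\bar\Pi\colon\C^n/W\to\Sn(\T)$. By Step~2, $g$ descends to a holomorphic
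map
$$
\bar g\colon\Cn(\D)\to\C^n/W\cong\C^n\,,\qquad G=\bar\Pi\circ\bar g\,.
$$
For any holomorphic $\alpha\colon\D^*\to\Cn(\D)$, the map
$\bar g\circ\alpha$ has a finite limit at $0$: lift $\alpha(e^\zeta)$ to
$Y$, compose with $g$, and apply Lemma \ref{Lm: limit} to
$\varphi=G\circ\alpha$.

Near a smooth point of the discriminant, choose coordinates $(t,w)$ on
$\Sn(\D)$ in which the discriminant is $\{t=0\}$. By the last paragraph,
for each $w$ the Laurent series of $\bar g(t,w)$ in $t$ has no negative
powers. So $\bar g$ extends across the smooth part of the discriminant.
The singular part has codimension at least $2$ in $\Sn(\D)$ and is
removable by Riemann's second extension theorem. Then
$\bar\Pi\circ\bar g$ extends $G$, and its values lie in $P$ by
continuity.
\end{proof}

\begin{Theorem}\label{Thm: extension}
Every holomorphic map $G\colon M_0\to M_0$ extends to a holomorphic map
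$P\to P$.
\end{Theorem}

\begin{proof}
As $M_0$ is dense in $P$, it suffices to extend $G$ near a given point
$Q^0\in P$. Choose an open period parallelogram $\Omega\subset\C$ which,
viewed as a subset of $\T$, contains all points of $Q^0$. For
$Q\in\Sn(\Omega)$, let $\beta(Q)\in\C$ be the barycentre of $Q$, and set
$$
r(Q)=Q-\beta(Q)+\beta(Q^0)\in\Sn(\T)\,.
$$
The map $r$ is holomorphic and sends $\Cn(\Omega)$ into $M_0$. On
$P\cap\Sn(\Omega)$ we have $n\beta\in\Lambda$, so $\beta$ is locally
constant there, and $r(Q)=Q$ for all $Q\in P$ near $Q^0$. Since $\Omega$
is biholomorphic to $\D$, Proposition \ref{Prp: local extension} extends
$G\circ r$ to $\Sn(\Omega)$. Restricting this extension to a small
neighbourhood of $Q^0$ in $P$, we obtain an extension of $G$.
\end{proof}

\section{Holomorphic self-maps of the reduced configuration space}
\label{Sec: reduced}

\noindent Here we combine Theorem \ref{Thm: extension} with the
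projective geometry of $D$.

\subsection{The discriminant as a dual variety}

\begin{Claim}\label{Cl: projective}
$a)$ {\rm(Abel, Riemann--Roch; see \cite[Chapter IV]{Hartshorne}.)}
The linear system of the divisor $n\cdot[0]$ embeds $\T$ in $\CP^{n-1}$
as a smooth curve $C$ of degree $n$. The map $H\mapsto H\cap C$, with
multiplicities, identifies the projective space of all hyperplanes
with $P$.

$b)$ {\rm(Biduality; see \cite[Chapter 1, Theorem 1.1]{GKZ}.)}
An irreducible complex projective variety is the dual of its dual
variety.

$c)$ {\rm(See \cite[Chapter 4, Proposition 1.3]{Dimca}.)}
The first integral homology group of the complement of an irreducible
hypersurface of degree $k$ in $\CP^{n-1}$ is $\mathbb Z/k\mathbb Z$.
\end{Claim}

\noindent A hyperplane section of $C$ has a multiple point exactly when
the hyperplane is tangent to $C$. So $D$ is the dual variety of $C$.
We recall the computation of its degree.

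\begin{Lemma}\label{Lm: degree}
$D$ is an irreducible hypersurface of degree $2n$ in $P$.
\end{Lemma}

\begin{proof}
$D$ is the image of the finite map $(\T)^{n-2}\to P$,
$$
(q_1,\dots,q_{n-2})\mapsto
\{q_1,q_1,q_2,\dots,q_{n-2},\,-2q_1-q_2-\dots-q_{n-2}\}\,.
$$
Hence it is an irreducible hypersurface whose general member has exactly
$n-1$ distinct points. A general line in $P$ meets $D$ in $\deg D$
points, all of this kind, and is a pencil of hyperplanes whose axis
misses $C$. The pencil defines a map $C\to\CP^1$ of degree $n$ with
exactly $\deg D$ critical points, all simple. By the Riemann--Hurwitz
formula, $\deg D=2n$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: reduced}}
By Theorem \ref{Thm: extension}, $G$ extends to a non-constant
holomorphic self-map of $P\cong\CP^{n-1}$. Such a map is finite and
surjective, and is given by an $n$-tuple $\widehat G$ of forms of some
degree $d\ge1$ with no common zero in $P$. The Jacobian
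$J=\det\widehat G'$ is a non-zero form of degree $n(d-1)$.

Let $\Delta$ be the irreducible form of degree $2n$ that defines $D$.
Since $G(M_0)\subseteq M_0$, the form $\Delta\circ\widehat G$ has no
zeros outside $D$. Thus $\Delta\circ\widehat G=\kappa\Delta^d$ with
$\kappa\in\C^*$. Differentiation gives
$$
\big((\nabla\Delta)\circ\widehat G\big)\cdot\widehat G'
=\kappa d\,\Delta^{d-1}\,\nabla\Delta\,.
$$
Multiplying by the adjugate of the matrix $\widehat G'$, we see that
$\Delta^{d-1}$ divides $J\cdot\big((\partial_i\Delta)\circ\widehat G\big)$
for every $i$. Take a smooth point of $D$ and an index $i$ such that
$\partial_i\Delta\ne0$ at this point. The point has a preimage under $G$,
which must lie in $D$. Hence $(\partial_i\Delta)\circ\widehat G$ is not
divisible by $\Delta$, and so $\Delta^{d-1}$ divides $J$. Comparing
degrees, we get
$$
2n(d-1)\le n(d-1)\,,\qquad\text{that is,}\quad d=1\,.
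$$
Consequently, $G$ is the action on hyperplanes of a projective
transformation $A$ of $\CP^{n-1}$, and $G(D)=D$. The curves $A(C)$ and
$C$ have the same dual variety, so $A(C)=C$ by Claim
\ref{Cl: projective}$(b)$. Thus $A$ restricts to an automorphism of
$C\cong\T$, and for $Q=H\cap C$ we have $G(Q)=A(H)\cap C=AQ$.
\hfill$\square$

\section{Holomorphic self-maps of $\Cn(\T)$}\label{Sec: main}

\noindent It remains to take translations into account and to look at
the fundamental group.

\subsection{Restoring the translations}

\begin{Proposition}\label{Prp: dichotomy}
Every holomorphic self-map $F$ of $\Cn(\T)$ is tame or orbit-like.
\end{Proposition}

\begin{proof}
By Lemma \ref{Lm: degree} and Claim \ref{Cl: projective}$(c)$, the group
$H_1(M_0,\mathbb Z)$ is finite. Hence $s\circ F\colon M_0\to\T$ lifts to
a holomorphic function $u\colon M_0\to\C$, and
$$
G(Q)=F(Q)-u(Q)/n
$$
is a holomorphic self-map of $M_0$.

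Any $Q\in\Cn(\T)$ is a translate of some $Q'\in M_0$. The entire curve
$z\mapsto F(Q'+z)$ lifts to $Z$. The differences of the coordinates of
the lifting omit $\Lambda$, so they are constant by the little Picard
theorem. Thus $F(Q)$ is a translate of $F(Q')$, and hence of $G(Q')$.
If $G$ is constant, this shows that $F$ is orbit-like. Otherwise, by
Theorem \ref{Thm: reduced}, there is $A\in\Aut\T$ such that $F(Q)$ is
always a translate of $AQ'$, and hence of $AQ$. We must show that the
equation
\begin{equation}\label{eq: translation}
F(Q)=AQ+t(Q)
\end{equation}
has a {\em holomorphic} solution $t\colon\Cn(\T)\to\T$.

On a small ball $V\subset\Cn(\T)$, write $AQ=\{a_1(Q),\dots,a_n(Q)\}$ and
$F(Q)=\{f_1(Q),\dots,f_n(Q)\}$ with holomorphic $a_j,f_j$. At each point
of $V$, one of the $n$ maps $t=f_j-a_1$ satisfies
\eqref{eq: translation}. A ball is not a finite union of proper analytic
subsets, so one of these maps satisfies \eqref{eq: translation} on all
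of $V$.

If $t,t'$ are two holomorphic solutions on a ball, then translation by
$t(Q)-t'(Q)$ preserves $AQ$. Taking sums of points gives $n(t-t')=0$, so
$t-t'$ is a constant. This constant is $0$, because a general
configuration contains no two points with a prescribed non-zero
difference. The local solutions therefore glue to a global one, and $F$
is tame, with $T(Q)z=Az+t(Q)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: main}}
The first assertion is Proposition \ref{Prp: dichotomy}. The orbits of
$\Aut\T$ have dimension $1$, so an automorphism is not orbit-like and
must be tame. It is now enough to show that the image of $F_*$ is abelian
for orbit-like $F$ and non-abelian for tame $F$.

An orbit of $\Aut\T$ is a finite disjoint union of translation orbits.
Each of these is a quotient of $\T$ by a finite subgroup, hence a torus.
An orbit-like map factors through one such torus, so the image of $F_*$
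is abelian.

Let $F$ be tame. Since $\Cn(\T)$ is connected, $T(Q)z=\mathfrak m z+t(Q)$
with a constant $\mathfrak m$. Let $p\colon\En(\T)\to\Cn(\T)$ be the
covering by ordered configurations $q=(q_1,\dots,q_n)$. The self-map
$f(q)=T(p(q))q$ of $\En(\T)$ and the map
$e\colon\En(\T)\to\T\setminus\{0\}$, $e(q)=q_1-q_2$, satisfy
$$
p\circ f=F\circ p\,,\qquad e\circ f=\mathfrak m\,e\,.
$$
The group $\pi_1(\T\setminus\{0\})$ is free of rank $2$, and $e_*$ maps
onto it: let $q_1$ run along two smooth generating loops, while $q_2=0$
and $q_3,\dots,q_n$ stay fixed off these loops. Hence
$e_*f_*=\mathfrak m_*e_*$ is surjective, and the image of $f_*$ is
non-abelian. As $p_*$ is injective and $F_*p_*=p_*f_*$, the image of
$F_*$ is non-abelian too.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BGG} J.~S.~Birman, V.~Gebhardt and J.~Gonz\'alez-Meneses,
{\em Conjugacy in Garside groups III: periodic braids},
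J. Algebra {\bf 316} (2007), 746--776; arXiv:math/0609616.

\bibitem{CS} L.~Chen and N.~Salter,
{\em Holomorphic maps between configuration spaces of Riemann surfaces},
arXiv:2301.08333.

\bibitem{DHMS} R.~De~Pool, P.~Huxford, D.~Minahan and J.~Schillewaert,
{\em Rigidity of maps between configuration spaces}, arXiv:2607.05826.

\bibitem{DZ} G.~Dethloff and M.~Zaidenberg,
{\em Plane curves with hyperbolic and $C$-hyperbolic complements},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 23} (1996), 749--778.

\bibitem{Dimca} A.~Dimca,
{\em Singularities and topology of hypersurfaces}, Springer, 1992.

\bibitem{Feler} Y.~Feler, {\em Configuration spaces of tori},
Rend. Lincei Mat. Appl. {\bf 18} (2007), 139--151. Numbering and
descriptions in the text refer to the version arXiv:math/0601283.

\bibitem{FS} J.~E.~Forn{\ae}ss and N.~Sibony,
{\em Complex dynamics in higher dimension. I},
Ast\'erisque {\bf 222} (1994), 201--231.

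\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky,
{\em Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem{Hartshorne} R.~Hartshorne, {\em Algebraic geometry},
Springer, 1977.

\bibitem{Kob} S.~Kobayashi, {\em Hyperbolic complex spaces},
Springer, 1998.

\bibitem{Lin} V.~Lin,
{\em Configuration spaces of $\C$ and $\CP^1$: some analytic properties},
arXiv:math/0403120.

\bibitem{Zariski} O.~Zariski,
{\em The topological discriminant group of a Riemann surface of genus $p$},
Amer. J. Math. {\bf 59} (1937), 335--358.

\end{thebibliography}

\end{document}
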